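\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bv}{\operatorname{bv}}

\begin{document}

\title[Boundary values of harmonic functions on Lipschitz domains]{Ultradistributional boundary values of harmonic functions on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31B25, 46F20; Secondary 26E10, 35R35, 46F15.}
\keywords{Harmonic functions on Lipschitz domains; ultradistributional boundary values; Poisson transform; ultradifferentiable boundaries; free boundary regularity; weight sequences.}

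\begin{abstract}
We determine all bounded Lipschitz domains and all weight sequences $M_p$ for which the harmonic functions with ultradistributional boundary values are exactly those that grow at most like $\exp M^{\ast}(h/d)$, where $d$ is the distance to the boundary and $M^{\ast}$ is the associated function of $M_p/p!$. This happens if and only if the boundary belongs to the ultradifferentiable class defined by $M_p$, the sequence is derivation closed, and $M_p/p!$ is equivalent to a log-convex sequence. The Poisson transform is then a topological isomorphism. The result covers Roumieu and Beurling classes, quasianalytic or not. It extends a theorem of Vu\v{c}kovi\'{c} and Vindas, who treated the unit ball and sequences of moderate growth.
\end{abstract}

\maketitle

\section{Introduction}

Whether a harmonic function has boundary values in a given space of generalized functions can often be read off from its growth near the boundary. Schwartz distributions correspond to polynomial growth; see Estrada and Kanwal \cite{EK} for the ball and Straube \cite{Straube} for smooth domains. Analytic functionals on an analytic boundary correspond to unrestricted growth \cite{LM}. Vu\v{c}kovi\'{c} and Vindas \cite[Thms. 5.3 and 5.5]{VV} dealt with the intermediate scale of ultradistributions in the case of the unit ball. They proved that a harmonic function $U$ has boundary values of class $\{M_p\}$ (of class $(M_p)$) if and only if
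\begin{equation}\label{growth}
|U(x)|\leq Ce^{M^{\ast}(h/d(x))}
\end{equation}
for each $h>0$ and some $C=C_h$ (for some $h,C>0$). Here $d(x)$ is the distance to the boundary and $M^{\ast}$ is the associated function of $M_p/p!$. They assumed the moderate growth condition $(M.2)$ and the log-convexity of $M_p/p!$, and observed that the latter may be relaxed to a condition called $(M.4)$.

Related work concerns boundary values on a hyperplane. Debrouwere and Vindas \cite{DV} extended Komatsu's results \cite{Komatsu1991} to quasianalytic classes, and they need only derivation closedness $(M.2)'$ in place of $(M.2)$. Debrouwere and Kalmes \cite{DK} treated hypoelliptic operators with constant coefficients. The proofs in \cite{DK,DV,VV} depend on spherical harmonics or on translation invariance. On the negative side, Chakrabarti and Shafikov \cite{CS} showed that a corner may prevent a holomorphic function of polynomial growth from having a distributional boundary value.

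In this article we find the exact range of validity of the theorem of Vu\v{c}kovi\'{c} and Vindas, with respect to both the domain and the sequence. We replace the ball by an arbitrary bounded Lipschitz domain, and the radii by a transversal vector field. As in \cite{VV}, functions are paired by means of the surface measure. Our main result, Theorem \ref{main}, states that \emph{the bounds \eqref{growth} characterize the harmonic functions with boundary values of class $\{M_p\}$ (of class $(M_p)$) if and only if the boundary is itself of that class and $M_p$ satisfies $(M.2)'$ and $(M.4)$.} Thus neither symmetry, nor analyticity of the boundary, nor moderate growth is needed, and none of the remaining hypotheses can be weakened.

Section \ref{sec:estimates} contains our substitute for the estimates of spherical harmonics used in \cite{VV}. It is a bound for the tangential derivatives of solutions of nonlinear elliptic boundary problems, with constants that grow geometrically in the order of differentiation. Denjoy-Carleman regularity for such problems goes back to Friedman \cite{Friedman}. We use instead the parameter method of Angenent \cite{Angenent}, which has been applied to free boundaries e.g. in \cite{KRS}, and combine it with a truncation of Taylor series. The resulting estimate involves the data only along the solution, which is essential for quasianalytic classes.

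In Section \ref{sec:bv} we prove the sufficiency of our conditions, and we show that the Poisson transform is a topological isomorphism. The necessity of the condition on the boundary is the subject of Section \ref{sec:boundary}. It turns out that the single test function $1$ detects it, through a free boundary problem for a single layer potential. The necessity of the conditions on the sequence and the main theorem are established in Section \ref{sec:main}.

\section{Preliminaries}

We work in $\R^n$, $n\geq2$, and write $x=(x',x_n)$. The letters $C$ and $c$ denote positive constants that may change from line to line. Statements for the Beurling case are placed in parentheses after those for the Roumieu case.

\subsection{Weight sequences and ultradifferentiable functions}
By a weight sequence we mean a positive sequence $(M_p)_{p\in\N}$ with $M_0=1$ that satisfies
\begin{itemize}
\item[$(M.0)$] $p!\leq AH^pM_p$ for some $A,H\geq1$,
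\item[$(M.1)$] $M_p^2\leq M_{p-1}M_{p+1}$ for $p\geq1$.
\end{itemize}
For a smooth function $\varphi$, a set $K$, and $h>0$, put
$$
\|\varphi\|_{K,h}=\sup_{\alpha}\sup_{x\in K}\frac{h^{|\alpha|}|\partial^\alpha\varphi(x)|}{M_{|\alpha|}}.
$$
The function is of class $\{M_p\}$ (of class $(M_p)$) on an open set $V$ if, for every compact $K\subset V$, this quantity is finite for some $h$ (for each $h$). The symbol $\ast$ stands for either class and $\cE^{\ast}(V)$ for the corresponding space \cite{Komatsu}. As in \cite{VV}, in the Beurling case $(M.0)$ is always strengthened to
\begin{itemize}
\item[$(NA)$] $(M_p/p!)^{1/p}\to\infty$.
\end{itemize}
The conditions $(M.0)$ and $(NA)$ just say that analytic functions are of class $\ast$.

Set $m_p=M_p/p!$ and
$$
M^{\ast}(t)=\sup_{p\in\N}\log\frac{t^p}{m_p}\in[0,\infty],\qquad M_p^{\ast}=\sup_{t>0}t^pe^{-M^{\ast}(t)},\qquad \underline{M}_p=p!M_p^{\ast}.
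$$
The sequence $M_p^{\ast}$ is the largest log-convex minorant of $m_p$. We have $c^p\leq M_p^{\ast}\leq m_p$ and $e^{M^{\ast}(t)}=\sup_pt^p/M_p^{\ast}$. The function $M^{\ast}$ vanishes for small $t$, and it is finite everywhere exactly when $(NA)$ holds. Hence $\underline{M}_p$ is a weight sequence with the same function $M^{\ast}$ as $M_p$, and it inherits $(NA)$. The following conditions are assumed only when stated:
\begin{itemize}
\item[$(M.1)^{\ast}$] $m_p$ is log-convex,
\item[$(M.2)'$] $M_{p+1}\leq AH^pM_p$ for some $A,H\geq1$,
\item[$(M.2)$] $M_{p+q}\leq AH^{p+q}M_pM_q$ for some $A,H\geq1$,
\item[$(M.4)$] $M_p\leq H^{p+1}\underline{M}_p$ for some $H\geq1$.
\end{itemize}
If $(M.2)'$ holds, then $m_{p+1}\leq AH^pm_p$, whence
\begin{equation}\label{absorb}
te^{M^{\ast}(t)}\leq Ae^{M^{\ast}(Ht)},\quad t>0.
\end{equation}
This gives $M^{\ast}_{p+1}\leq AH^{p+1}M_p^{\ast}$, so that $\underline{M}_p$ satisfies $(M.2)'$ as well.

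We call $M_p$ \emph{regular} if it satisfies $(M.1)^{\ast}$ and $(M.2)'$. The class $\ast$ is then stable under products, differentiation, division by non-vanishing functions, composition, and inversion of diffeomorphisms \cite{RS}.

For a smooth, possibly vector-valued, function $f$ near a compact set $K$, let
$$
\rho_k(f,K)=\max\Big\{1,\ \max_{1\leq|\alpha|\leq k}\Big(\frac{\sup_K|\partial^\alpha f|}{|\alpha|!}\Big)^{1/|\alpha|}\Big\}.
$$
Thus, up to order $k$, $f$ obeys the bounds of an analytic function with radius of convergence $1/\rho_k$.

\begin{lemma}\label{rho}
Let $M_p$ be regular and suppose that $\|f\|_{K,h}<\infty$ for some $h$ (for each $h$). Then $\sup_k h^k\rho_{k+3}(f,K)^{k+3}/m_k<\infty$ for some $h$ (for each $h$).
\end{lemma}
\begin{proof}
The sequence $m_k^{1/k}$ is non-decreasing by $(M.1)^{\ast}$, so $\rho_k=O(m_k^{1/k})$. In the Beurling case the terms with $|\alpha|=j$ are $o(m_j^{1/j})$ and $m_k^{1/k}\to\infty$, so $\rho_k=o(m_k^{1/k})$. It remains to use $m_{k+3}\leq C^{k+1}m_k$.
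\end{proof}

\subsection{Lipschitz domains and spaces of harmonic functions}\label{sec:domains}
Throughout the article $\Omega$ is a bounded Lipschitz domain with boundary $\Gamma$. That is, near each point of $\Gamma$ and after a rigid motion, $\Omega=\{x_n>\gamma(x')\}$ with $\gamma$ Lipschitz. We say that $\Gamma$ is of class $\ast$ if the functions $\gamma$ can be taken of class $\ast$. We write $\sigma$ for the surface measure, $\nu$ for the inner unit normal, and $d(x)=\dist(x,\Gamma)$.

We fix a real analytic vector field $v$ near $\Gamma$ that is transversal, in the sense that for some $c_0,t_0>0$
\begin{equation}\label{transversal}
\dist(\xi+tv(\xi),\R^n\setminus\Omega)\geq c_0t,\qquad \dist(\xi-tv(\xi),\Omega)\geq c_0t,
\end{equation}
whenever $\xi\in\Gamma$ and $0<t\leq t_0$. One obtains such a field by gluing the directions $e_n$ of the graph charts with a partition of unity and approximating by polynomials. Since \eqref{transversal} is a uniform cone condition, Lipschitz domains are the natural setting for what follows (cf. \cite{HMT}). We decrease $t_0$ whenever convenient.

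Let $\cH(\Omega)$ be the space of complex-valued harmonic functions on $\Omega$. For $U\in\cH(\Omega)$, put
$$
U_t(\xi)=U(\xi+tv(\xi)),\qquad \langle U_t,\varphi\rangle=\int_\Gamma U_t\,\varphi\,d\sigma .
$$
We say that $U$ \emph{has boundary values of class $\ast$}, and write $U\in\cB^{\ast}(\Omega)$, if $\lim_{t\to0^+}\langle U_t,\varphi\rangle$ exists for every $\varphi$ that is of class $\ast$ in some neighborhood of $\Gamma$. On the other hand, let
$$
\|U\|_h=\sup_{x\in\Omega}|U(x)|e^{-M^{\ast}(h/d(x))}.
$$
The Fr\'{e}chet space $\cH^{\{M_p\}}(\Omega)$ (the $(LB)$-space $\cH^{(M_p)}(\Omega)$) consists of those $U\in\cH(\Omega)$ with $\|U\|_h<\infty$ for each $h$ (for some $h$). Both spaces are barrelled and continuously included in $\cH(\Omega)$. Our problem is to decide when $\cB^{\ast}(\Omega)=\cH^{\ast}(\Omega)$.

Suppose that $M_p$ is regular and $\Gamma$ is of class $\ast$. Then $\Gamma$ is a compact manifold of class $\ast$. We let $\|\cdot\|_{\Gamma,h}$, for functions on this manifold, be the norms computed in a fixed finite family of compact graph charts whose interiors cover $\Gamma$. They make $\cE^{\ast}(\Gamma)$ a $(DFS)$-space (an $(FS)$-space). In particular, it is a Montel space, and its strong dual ${\cE^{\ast}}'(\Gamma)$ is bornological. Since $v\cdot\nu\geq c_0$, the map $(\xi,t)\mapsto\xi+tv(\xi)$ is a diffeomorphism of class $\ast$ from $\Gamma\times(-2t_0,2t_0)$ onto a neighborhood of $\Gamma$. So every element of $\cE^{\ast}(\Gamma)$ extends to a function of class $\ast$ near $\Gamma$. Consequently, $U\in\cB^{\ast}(\Omega)$ if and only if
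$$
\bv(U)=\lim_{t\to0^+}U_t\quad\mbox{exists in }{\cE^{\ast}}'(\Gamma).
$$
For the unit ball and $v(\xi)=-\xi$ this is the notion used in \cite{VV}.

\section{Estimates for tangential derivatives of solutions of elliptic problems}\label{sec:estimates}

Let $Q=\{y\in\R^n:|y|\leq1,\ y_n\geq0\}$ and $Q'=Q\cap\{y_n=0\}$. For a real vector-valued function $z\in C^\infty(Q)$ we write
$$
J^0z=(y,z),\qquad J^1z=(y,z,\nabla z),\qquad J^2z=(y,z,\nabla z,\nabla^2z).
$$
We consider boundary problems
\begin{equation}\label{system}
F_2(J^2z)=0\ \mbox{ on }Q,\qquad F_1(J^1z)=0,\quad F_0(J^0z)=0\ \mbox{ on }Q',
\end{equation}
where $F_2,F_1,F_0$ are smooth vector-valued functions near the compact sets $K_2=J^2z(Q)$, $K_1=J^1z(Q')$, and $K_0=J^0z(Q')$, respectively. The linearization of \eqref{system} at $z$ is regarded as an operator $L:X\to Y$ between the following spaces of vector-valued functions:
\begin{align*}
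X&=\{u\in C^{2,1/2}(Q): u(y)=0\mbox{ for }|y|\geq1/2\},\\
Y&=C^{0,1/2}(Q)\times C^{1,1/2}(Q')\times C^{2,1/2}(Q').
\end{align*}

\begin{theorem}\label{tangential}
Let $A\geq1$ and $k\in\N$, and let $z\in C^\infty(Q)$ solve \eqref{system}. Suppose that
\begin{itemize}
\item[(a)] $\|z\|_{C^3(Q)}\leq A$,
\item[(b)] $|\partial^\beta F_i|\leq A^{|\beta|+1}|\beta|!$ on $K_i$, for $|\beta|\leq k+3$ and $i=0,1,2$,
\item[(c)] $\|u\|_X\leq A\|Lu\|_Y$ for all $u\in X$.
\end{itemize}
Then
$$
|\partial_{y'}^\alpha\nabla z(0)|\leq C^{|\alpha|+1}|\alpha|!,\quad |\alpha|\leq k,
$$
where $C$ depends only on $A$, $n$, and the numbers of unknowns and equations. In particular, it does not depend on $k$.
\end{theorem}

\begin{proof}
We may assume $k\geq1$. All constants below have the stated dependence. Fix a smooth function $\chi$ supported in $\{|y|<1/2\}$ and equal to $1$ near $0$. Let $e$ be a unit vector orthogonal to $e_n$, and set $\tau_s(y)=y+s\chi(y)e$. For small real $s$, $\tau_s$ maps $Q$ into $Q$ and $Q'$ into $Q'$, and $u(s)=z\circ\tau_s-z$ is a smooth curve in $X$. Put $\nabla_s=((D\tau_s)^{\top})^{-1}\nabla$ and
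$$
\mathcal{J}^2(s,u)=\big(\tau_s,\ z+u,\ \nabla_s(z+u),\ \nabla_s\nabla_s(z+u)\big).
$$
Define $\mathcal{J}^1$ and $\mathcal{J}^0$ by omitting the last entry and the last two entries. By the chain rule, $\mathcal{J}^i(s,u(s))=(J^iz)\circ\tau_s$. The map $\mathcal{J}^i$ is holomorphic on a fixed ball about the origin of the complexification of $\R\times X$, with values in $C^{2-i,1/2}(Q)$. On that ball, (a) gives
$$
\|\mathcal{J}^i(s,u)-J^iz\|_{C^{2-i,1/2}}\leq C(|s|+\|u\|_X).
$$

We now truncate the nonlinearities. Let $\Phi=(\Phi_2,\Phi_1,\Phi_0)$, where
$$
\Phi_i(s,u)=\sum_{|\beta|\leq k}\frac{(\partial^\beta F_i)(J^iz)}{\beta!}\,\big(\mathcal{J}^i(s,u)-J^iz\big)^\beta,
$$
on $Q$ if $i=2$ and on $Q'$ otherwise. By (a), (b), and the chain rule, the norm of $(\partial^\beta F_i)(J^iz)$ in $C^{3-i}$, and hence in $C^{2-i,1/2}$, is at most $C^{|\beta|+1}|\beta|!$ for $|\beta|\leq k$. H\"{o}lder spaces are Banach algebras. Therefore $\Phi$ is a holomorphic map into the complexification of $Y$, bounded by $C$ on a ball of radius $c$. We have $\Phi(0)=0$. By the Cauchy inequalities and polarization,
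$$
\Phi(w)=\sum_{l\geq1}B_l(w,\dots,w),\qquad w=(s,u),
$$
with symmetric $l$-linear maps satisfying $\|B_l\|\leq C^l$. Moreover, $B_1(0,u)=Lu$.

Let $w(s)=(s,u(s))$, and let $w_j$ be its Taylor coefficients at $s=0$. Note that $w_0=0$ and that $w_j\in\{0\}\times X$ for $j\geq2$. Since $F_i(\mathcal{J}^i(w(s)))=0$, Taylor's formula shows that $\Phi_i(w(s))(y)$, which is smooth in $(s,y)$, is $O(s^{k+1})$ for each $y$. So the Taylor coefficients of $\Phi(w(s))$ of order at most $k$ vanish. In view of (c), there is a constant $C_1$ with $\|w_1\|\leq C_1$ and
$$
\|w_j\|\leq\sum_{l=2}^jC_1^l\sum_{j_1+\dots+j_l=j}\|w_{j_1}\|\cdots\|w_{j_l}\|,\quad 2\leq j\leq k.
$$
By induction $\|w_j\|\leq b_j$ for $j\leq k$, where $b(s)=\sum_{j\geq1}b_js^j$ solves $b=C_1s+\sum_{l\geq2}(C_1b)^l$. This series converges near $0$ by the analytic implicit function theorem. Hence $\|w_j\|\leq C^j$ for $j\leq k$.

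Finally, the gradient of $u(s)$ at $y=0$ is $\nabla z(se)-\nabla z(0)$. Thus $|\partial_e^j\nabla z(0)|\leq C^jj!$ for $1\leq j\leq k$. Since $e$ was an arbitrary tangential unit vector, polarization yields the bounds for the mixed derivatives, at the cost of a factor $j^j/j!\leq 3^j$.
\end{proof}

To check (c) we shall use two forms of the Schauder estimates \cite[Thms. 6.6 and 6.30]{GT}. Let $\mathcal{L}=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ be uniformly elliptic on $Q$ with real $C^1$ coefficients. For scalar $u\in X$,
\begin{align}
\|u\|_X&\leq C\big(\|\mathcal{L}u\|_{C^{0,1/2}(Q)}+\|u\|_{C^{2,1/2}(Q')}\big),\label{dirichlet}\\
\|u\|_X&\leq C\big(\|\Delta u\|_{C^{0,1/2}(Q)}+\|\partial_nu\|_{C^{1,1/2}(Q')}\big),\label{neumann}
\end{align}
where $C$ depends only on $n$, the ellipticity constant, and the $C^1$ norms of the coefficients. The usual term $\sup|u|$ is removed from \eqref{dirichlet} by the maximum principle. It is removed from \eqref{neumann} by compactness, because $X$ contains no non-zero harmonic function.

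\section{Boundary values on ultradifferentiable boundaries}\label{sec:bv}

In this section $M_p$ is regular and $\Gamma$ is of class $\ast$. Each graph chart $y'\mapsto\xi(y')$ of $\Gamma$ gives coordinates
$$
\Theta(y)=\xi(y')+y_nv(\xi(y')),
$$
in which the Laplacian becomes an elliptic operator $\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ with coefficients of class $\ast$.

For $0\leq t\leq t_0$, let $\Omega_t$ be the smooth domain obtained by removing from $\Omega$ the points $\xi+sv(\xi)$ with $0<s\leq t$, and let $G_t$ be its Green function. Transporting the Poisson formula of $\Omega_t$ to $\Gamma$, we have
\begin{equation}\label{poisson}
U(x)=\langle U_t,P_t(x,\cdot)\rangle,\quad x\in\Omega_t,
\end{equation}
for $U$ harmonic in $\Omega_t$ and continuous on its closure. In a chart, the kernel is
$$
P_t(x,\xi(y'))=b_0(y',t)\,\partial_{y_n}\big[G_t(x,\Theta(y))\big]_{y_n=t},
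$$
where the geometric factor $b_0$ is of class $\ast$.

\begin{lemma}\label{kernel}
There are $c_1,\ell>0$ such that, for each sufficiently small $h>0$ (for each $h>0$),
$$
\|P_t(x,\cdot)\|_{\Gamma,h}\leq C_he^{M^{\ast}(\ell h/d(x))},\qquad x\in\Omega,\quad 0\leq t\leq c_1d(x).
$$
\end{lemma}

\begin{proof}
Write $d=d(x)$. Choose $c_1$ so small that $2c_1d\leq t_0$ and that the points $\xi+sv(\xi)$ with $0\leq s\leq2c_1d$ are at distance at least $d/2$ from $x$. Comparison with the Green function of a large ball gives $0\leq G_t(x,\cdot)\leq Cd^{1-n}$ at those of these points that lie in $\overline{\Omega}_t$.

Fix a point $y_0'$ of one of the compact charts and $k\in\N$. Let $\rho$ be the number $\rho_{k+3}$ of the family $(a_{ij},b_i,b_0)$, computed on the product of a slightly larger compact chart with $[0,t_0]$. Let $r=c\min\{d,1/\rho\}$, with $c$ small, and
$$
z(y)=d^{n-1}G_t\big(x,\Theta((y_0',t)+ry)\big),\quad y\in2Q.
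$$
This function is bounded by $C$, vanishes on $2Q'$, and solves
$$
\sum a_{ij}((y_0',t)+ry)\,\partial_i\partial_jz+r\sum b_i((y_0',t)+ry)\,\partial_iz=0 .
$$
We apply Theorem \ref{tangential}, with $F_2$ given by this equation, $F_1=0$, and $F_0=z$. Hypothesis (a) follows from the local boundary Schauder estimates, and (c) is \eqref{dirichlet}. Since $r\rho\leq1$, the derivatives of order $j$ of the rescaled coefficients are bounded by $j!$ for $1\leq j\leq k+3$, which gives (b). The same bound holds for the rescaled $b_0$. The constant $A$ does not depend on $x$, $t$, $y_0'$, or $k$. Hence, by the Leibniz rule, for $|\alpha|=k$,
$$
\big|\partial_{y'}^\alpha P_t(x,\xi(y'))\big|_{y'=y_0'}\leq C^{k+1}k!\,d^{1-n}r^{-k-1}\leq C^{k+1}k!\,d^{-n}\big(d^{-k}+\rho^{k+1}\big).
$$
Multiplying by $h^k/M_k$ and using Lemma \ref{rho}, we get $\|P_t(x,\cdot)\|_{\Gamma,h}\leq C_hd^{-n}e^{M^{\ast}(Ch/d)}$. The factor $d^{-n}$ is absorbed by \eqref{absorb}.
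\end{proof}

The next lemma provides the boundary values. The last part of its proof uses Taylor polynomials whose degree depends on the distance to the boundary, a device due to Dyn'kin \cite{Dynkin}.

\begin{lemma}\label{limit}
If $U\in\cH^{\ast}(\Omega)$ and $\varphi\in\cE^{\ast}(\Gamma)$, then $I(t)=\langle U_t,\varphi\rangle$ has a limit as $t\to0^+$.
\end{lemma}

\begin{proof}
The Laplace equation reads $\partial_t^2U_t=A_1(t)\partial_tU_t+A_2(t)U_t$, where $A_i(t)$ is a differential operator of order at most $i$ on $\Gamma$ with coefficients of class $\ast$ in $(\xi,t)$. Denoting by $A_i^{\top}$ the transposes with respect to $\sigma$, we find
$$
I^{(k)}(t)=\int_\Gamma(\phi_kU_t+\psi_k\partial_tU_t)\,d\sigma,
$$
where $\phi_0=\varphi$, $\psi_0=0$, and
$$
\phi_{j+1}=\partial_t\phi_j+A_2^{\top}\psi_j,\qquad \psi_{j+1}=\phi_j+\partial_t\psi_j+A_1^{\top}\psi_j .
$$

Call $\varphi$ and the coefficients of the $A_i^{\top}$ in a chart the data, and let $\rho_k$ refer to them. By induction, $\phi_j$ involves at most $j$ derivatives of the data and $\psi_j$ at most $j-1$. To compute $\phi_k$ and $\psi_k$ at a given point, we may thus replace the data by their Taylor polynomials of degree $k$ at that point. These are bounded by $C$ on the complex polydisc of radius $r=1/(2n\rho_k)$. Let $\varepsilon=r/(k+1)$ and, for the new data, let $N_j$ be the supremum of $|\phi_j|+\varepsilon^{-1}|\psi_j|$ on the polydisc of radius $r-j\varepsilon$. The Cauchy inequalities give $N_{j+1}\leq C\varepsilon^{-1}N_j$ for $j<k$. Hence $|\phi_k|+|\psi_k|\leq C^{k+1}k!\rho_k^k$ at the given point. By Lemma \ref{rho}, for some $h$ (for each $h$),
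\begin{equation}\label{derivI}
|I^{(k)}(t)|\leq C_hh^{-k}M_kR(t),\qquad R(t)=\sup_\Gamma\big(|U_t|+|\partial_tU_t|\big).
\end{equation}

If $m_{k+1}/m_k$ is bounded, then $M_k\leq C^kk!$. In this case \eqref{derivI} shows that $I$ is analytic on $(0,t_0)$ and that the radii of convergence of its Taylor series are bounded from below. So $I$ extends analytically across $0$.

Suppose now that $m_{k+1}/m_k\to\infty$. The interior gradient estimate, \eqref{transversal}, and \eqref{absorb} give $R(t)\leq C_he^{M^{\ast}(h/t)}$ for each $h$ (for some $h$). Let $f=I'$. By \eqref{derivI} and $(M.2)'$, in both cases there are $h,B>0$ such that
$$
|f^{(k)}(t)|+|f^{(k+1)}(t)|\leq B(2h)^{-k}M_ke^{M^{\ast}(h/t)},\quad k\in\N,\ 0<t\leq t_0.
$$
The numbers $s_k=hm_{k-1}/m_k$ decrease to $0$. Fix $k_0\geq1$ with $s_{k_0}\leq t_0$. On $[s_{k+1},s_k]$ we have $e^{M^{\ast}(h/t)}=(h/t)^k/m_k$, so that
\begin{equation}\label{piece}
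\big(|f^{(k)}(t)|+|f^{(k+1)}(t)|\big)\frac{t^k}{k!}\leq B2^{-k},\qquad s_{k+1}\leq t\leq s_k,\quad k\geq k_0.
\end{equation}
Let $s\in[s_{l+1},s_l]$ with $l\geq k_0$, and put $T_k(t)=\sum_{j\leq k}f^{(j)}(t)(s-t)^j/j!$. Then $T_l(s)=f(s)$ and $T_k'(t)=f^{(k+1)}(t)(s-t)^k/k!$. Telescoping,
$$
f(s)=T_{k_0-1}(s_{k_0})+\sum_{k=k_0}^l\bigg(f^{(k)}(s_k)\frac{(s-s_k)^k}{k!}-\int_{\max\{s,s_{k+1}\}}^{s_k}T_k'(t)\,dt\bigg).
$$
By \eqref{piece}, the right-hand side is bounded independently of $s$. Thus $I'$ is bounded near $0$, and the limit exists.
\end{proof}

By Lemma \ref{kernel}, the functions $P_t(x,\cdot)$ form a bounded subset of $\cE^{\ast}(\Gamma)$ when $x$ stays in a compact subset of $\Omega$ and $0\leq t\leq c_1d(x)$. We may therefore define the Poisson transform of $f\in{\cE^{\ast}}'(\Gamma)$ by $P[f](x)=\langle f,P_0(x,\cdot)\rangle$.

\begin{theorem}\label{sufficiency}
Let $M_p$ be regular and let $\Gamma$ be of class $\ast$. For $U\in\cH(\Omega)$ the following statements are equivalent:
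\begin{itemize}
\item[(i)] $U\in\cH^{\ast}(\Omega)$.
\item[(ii)] $U\in\cB^{\ast}(\Omega)$.
\item[(iii)] There is a sequence $t_j\to0^+$ such that $(U_{t_j})$ is bounded in ${\cE^{\ast}}'(\Gamma)$.
\item[(iv)] $U=P[f]$ for some $f\in{\cE^{\ast}}'(\Gamma)$.
\end{itemize}
Moreover, $\bv:\cH^{\ast}(\Omega)\to{\cE^{\ast}}'(\Gamma)$ is a topological isomorphism whose inverse is $P$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Lemma \ref{limit}, and (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Bounded subsets of ${\cE^{\ast}}'(\Gamma)$ are equicontinuous, so $|\langle U_{t_j},\varphi\rangle|\leq C_h\|\varphi\|_{\Gamma,h}$ for each $h$ (for some $h$), uniformly in $j$. Given $x$, apply \eqref{poisson} and Lemma \ref{kernel} with $t=t_j\leq c_1d(x)$.

(ii)$\Rightarrow$(iv). Fix $x$. Applying \eqref{poisson} to the solutions of the Dirichlet problem in $\Omega$ with continuous data, we see that $P_t(x,\cdot)\to P_0(x,\cdot)$ weakly as measures. This family is relatively compact in the Montel space $\cE^{\ast}(\Gamma)$, so the convergence holds there as well. Letting $t\to0^+$ in \eqref{poisson}, we obtain $U=P[\bv(U)]$.

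(iv)$\Rightarrow$(i). The continuous functions are dense in ${\cE^{\ast}}'(\Gamma)$, by reflexivity and the Hahn-Banach theorem. Hence, for every $f\in{\cE^{\ast}}'(\Gamma)$, the function $P[f]$ is a locally uniform limit of harmonic functions. Lemma \ref{kernel} shows that $P[f]\in\cH^{\ast}(\Omega)$, and also that $P$ maps bounded sets to bounded sets. Thus $P:{\cE^{\ast}}'(\Gamma)\to\cH^{\ast}(\Omega)$ is continuous.

The map $\bv$ is continuous by the Banach-Steinhaus theorem. The identity $\bv(P[f])=f$ holds for continuous $f$, and so for all $f$ by density.
\end{proof}

\section{The regularity of the boundary}\label{sec:boundary}

We return to an arbitrary bounded Lipschitz domain. Let $E$ be the standard fundamental solution of the Laplacian, with $\Delta E$ equal to the Dirac mass, and let $S=E*\sigma$ be the single layer potential of the constant function $1$. It is continuous on $\R^n$ and harmonic off $\Gamma$. We need two classical facts about Lipschitz domains.
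\begin{itemize}
\item[(A)] The nontangential maximal function of $\nabla S$ belongs to $L^2(\sigma)$. At almost every point of $\Gamma$, $\nabla S$ has nontangential limits from both sides, and the inner limit minus the outer limit equals $\nu$ \cite{CMM,Verchota}.
\item[(B)] A harmonic function on $\Omega$ whose nontangential maximal function belongs to $L^2(\sigma)$ is the integral of its nontangential limit against the harmonic measure $\omega^x$, which is absolutely continuous with respect to $\sigma$ \cite{Dahlberg77,Dahlberg79}.
\end{itemize}

Our first step is a result of the type ``Lipschitz free boundaries are smooth''. Such results are known for several notions of solution of the Bernoulli problem, through the work of Caffarelli \cite{Caffarelli}, Jerison \cite{Jerison}, and Domingo-Pasarin and Ros-Oton \cite{DR}. Since our solution is not known in advance to have a sign, we include a proof. It uses the hodograph transform of Kinderlehrer and Nirenberg \cite{KN}.

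\begin{lemma}\label{smooth}
If each derivative of $S$ of positive order is bounded on $\R^n\setminus\overline\Omega$, then $\Gamma$ is of class $C^\infty$.
\end{lemma}

\begin{proof}
By the extension theorem for Lipschitz domains \cite[Chap. VI]{Stein}, there is a real $g\in C^\infty(\R^n)$ with $g=S$ outside $\Omega$. The function $w=S-g$ vanishes on $\Gamma$ and satisfies $\Delta w=-\Delta g$ in $\Omega$. By (A) and (B),
$$
\nabla w(x)=\int_\Gamma\nu\,d\omega^x+\Big(\int_\Gamma\nabla g\,d\omega^x-\nabla g(x)\Big),\quad x\in\Omega.
$$
Thus $\nabla w$ is bounded, and the term in parentheses tends to $0$ as $d(x)\to0$. Choose coordinates in which a given boundary point is $0$ and $\Omega=\{x_n>\gamma(x')\}$ near it. We have $\nu_n\geq c$ near $0$, and $\omega^x$ concentrates at $0$ as $x\to0$. Hence $\partial_nw\geq c/2$ in $\Omega$ near $0$.

The equation $w(y',\psi(y))=y_n$ therefore defines a Lipschitz function $\psi$ on a small half ball in $\{y_n\geq0\}$, with $\psi(y',0)=\gamma(y')$. For $y_n>0$ it is smooth, and $\nabla\psi$ stays in a compact convex subset of $\{p_n>0\}$. Consider
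$$
\mathcal{F}(p)=\frac{1+|p|^2}{2p_n},\qquad \eta\cdot\nabla^2\mathcal{F}(p)\eta=\frac{|\eta'-\eta_np'/p_n|^2}{p_n}+\frac{\eta_n^2}{p_n^3}.
$$
This function is uniformly convex on that set. From $\partial_nw=1/\partial_n\psi$ and $\nabla'w=-\nabla'\psi/\partial_n\psi$ we get
$$
\nabla\mathcal{F}(\nabla\psi)=\Big(-\nabla'w,\ \frac{1-|\nabla w|^2}{2}\Big),\qquad \operatorname{div}_y\nabla\mathcal{F}(\nabla\psi)=-\Delta w=\Delta g,
$$
where the derivatives of $w$ and $g$ are evaluated at $(y',\psi(y))$. By (A), $|\nabla w|\to1$ nontangentially almost everywhere. So the last component of $\nabla\mathcal{F}(\nabla\psi)$ tends boundedly to $0$ as $y_n\to0^+$, for almost every $y'$. Integrating by parts on $\{y_n>\varepsilon\}$ and letting $\varepsilon\to0^+$, we obtain
$$
\int_{y_n>0}\nabla\mathcal{F}(\nabla\psi)\cdot\nabla\zeta\,dy=-\int_{y_n>0}(\Delta g)(y',\psi)\,\zeta\,dy
$$
for all smooth $\zeta$ supported near $0$. These test functions need not vanish on $\{y_n=0\}$.

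For $i<n$, the difference quotients $q_s=(\psi(\cdot+se_i)-\psi)/s$ are thus weak solutions of equations $\operatorname{div}(\mathcal{A}_s\nabla q_s)=f_s$ with zero conormal derivative on $\{y_n=0\}$. Here $\mathcal{A}_s(y)$ is the mean of $\nabla^2\mathcal{F}$ over the segment from $\nabla\psi(y)$ to $\nabla\psi(y+se_i)$, and $f_s$ is the difference quotient of $(\Delta g)(y',\psi)$. The matrices are bounded and elliptic, and $q_s$ and $f_s$ are bounded, all uniformly in $s$. After an even reflection, the De Giorgi-Nash theorem \cite[Thm. 8.24]{GT} gives a uniform local bound for $q_s$ in $C^{0,\kappa}$, for some $\kappa\in(0,1)$. Hence $\gamma\in C^{1,\kappa}$ locally.

Suppose that $\gamma\in C^{j,\kappa}$ locally, with $j\geq1$. Boundary regularity for the Dirichlet problem \cite[Cor. 8.36 and Thm. 6.19]{GT} shows that $w$, and hence $\psi$, is locally $C^{j,\kappa}$ up to the boundary. Then $\mathcal{A}_s$ and $f_s$ are locally bounded in $C^{j-1,\kappa}$. The Schauder estimates for the conormal problem \cite{Lieberman} bound $q_s$ locally in $C^{j,\kappa}$, so that $\gamma\in C^{j+1,\kappa}$ locally. By induction $\gamma$ is smooth near $0$.
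\end{proof}

In a quasianalytic class the function $g$ cannot in general be chosen of class $\ast$. What can be controlled are its derivatives at the points of $\Gamma$, and this is all that Theorem \ref{tangential} requires.

\begin{theorem}\label{boundary}
Let $M_p$ be regular and let $\Omega$ be a bounded Lipschitz domain. Then $\Gamma$ is of class $\ast$ if and only if
\begin{equation}\label{means}
\sup_{0<t\leq t_0}\Big|\int_\Gamma U_t\,d\sigma\Big|<\infty
\end{equation}
for every $U\in\cH^{\ast}(\Omega)$.
\end{theorem}

\begin{proof}
If $\Gamma$ is of class $\ast$, then \eqref{means} follows from Lemma \ref{limit}. Conversely, assume \eqref{means}. We apply the Banach-Steinhaus theorem and let $t\to0^+$. For some $h$ (for each $h$), this gives
$$
\Big|\int_\Gamma U\,d\sigma\Big|\leq C_h\|U\|_h
$$
for all $U$ harmonic near $\overline\Omega$. Take $U(x)=(\partial^\alpha E)(y-x)$, with $y\notin\overline\Omega$ and $|\alpha|=k\geq1$. Then $|U(x)|\leq C^kk!\,d(x)^{2-n-k}$. Since $d^{-p}e^{-M^{\ast}(h/d)}\leq h^{-p}m_p$, we obtain
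\begin{equation}\label{exterior}
|\partial^\alpha S(y)|\leq C_hC^kk!\,h^{2-n-k}m_{k+n-2},\quad y\notin\overline\Omega.
\end{equation}
By Lemma \ref{smooth}, $\Gamma$ is smooth. Let $g$ be as in its proof. By continuity, the derivatives of $g$ satisfy the bounds \eqref{exterior} on $\Gamma$. In view of $(M.2)'$, Lemma \ref{rho} applies to $\rho_k=\rho_k(\nabla g,\Gamma)$.

From now on $S$ denotes the restriction of the potential to $\overline\Omega$. It is smooth, because it solves a Dirichlet problem with smooth data, and
\begin{equation}\label{jump}
S=g,\qquad\nabla S=\nabla g+\nu\quad\mbox{on }\Gamma.
\end{equation}
Choose coordinates in which a given point of $\Gamma$ is $0$, $\nu(0)=e_n$, and $\Gamma=\{x_n=\gamma(x')\}$ near $0$. Subtracting the same affine function from $S$ and $g$, we may assume that $g(0)=0$ and $\nabla g(0)=0$. This affects neither \eqref{jump} nor $\rho_k$, and now $\nabla S(0)=e_n$.

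We flatten the boundary with harmonic coordinates. Let $G$ be a multiple of a Green function of $\Omega$. By the Hopf lemma it can be normalized so that $\nabla G(0)=e_n$. Put $y=(x',G(x))$, and let $z_1(y)$ and $z_2(y)$ be the functions $x_n$ and $S$ expressed in these coordinates. They are smooth on a half ball, $\nabla z_1(0)=\nabla z_2(0)=e_n$, and $z_1(y',0)=\gamma(y')$. As the coordinates $y_i$ are harmonic, the Laplacian has no first order terms in them. The harmonicity of $x_n$ and $S$ reads
\begin{equation}\label{interior}
\sum_{i<n}\Big(\partial_i^2z_l-2\frac{\partial_iz_1}{\partial_nz_1}\partial_i\partial_nz_l\Big)+\frac{1+|\nabla'z_1|^2}{(\partial_nz_1)^2}\,\partial_n^2z_l=0,\quad l=1,2.
\end{equation}
On $\{y_n=0\}$, the relations \eqref{jump} give
\begin{equation}\label{bc}
\frac{\partial_nz_2}{\partial_nz_1}-(\partial_ng)(y',z_1)-\frac{1}{\sqrt{1+|\nabla'z_1|^2}}=0,\qquad z_2-g(y',z_1)=0.
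\end{equation}
This is a problem of the form \eqref{system} for $z=(z_1,z_2)$.

For $y_0=(y_0',0)$, $x_0=(y_0',\gamma(y_0'))$, and $r>0$, set
$$
\tilde z(y)=\frac{z(y_0+ry)-z(y_0)}{r},\qquad \tilde g(x)=\frac{g(x_0+rx)-g(x_0)}{r}.
$$
The function $\tilde z$ solves \eqref{interior} and \eqref{bc} with $\tilde g$ in place of $g$. As $(y_0,r)\to0$, we have $\tilde z\to(y_n,y_n)$ in $C^\infty(Q)$ and $\tilde g\to0$ in $C^\infty(\R^n)$. The linearization at $\tilde z$ therefore converges in operator norm to
$$
(u_1,u_2)\mapsto\big((\Delta u_1,\Delta u_2),\ (\partial_nu_2-\partial_nu_1)|_{Q'},\ u_2|_{Q'}\big).
$$
This operator from $X$ to $Y$ is bounded from below: apply \eqref{dirichlet} to $u_2$ and then \eqref{neumann} to $u_1$. Hence there is $r_0\in(0,1)$ such that (a) and (c) of Theorem \ref{tangential} hold with a fixed constant, and $\partial_n\tilde z_1\geq1/2$, whenever $|y_0|\leq r_0$ and $r\leq r_0$.

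Given $k$, take $r=r_0/\rho_{k+3}$. For $y\in Q'$, the point $x_0+r(y',\tilde z_1(y))$ lies on $\Gamma$. Thus
$$
|(\partial^\beta\nabla\tilde g)(y',\tilde z_1(y))|\leq(r\rho_{k+3})^{|\beta|}|\beta|!\leq|\beta|!,\quad 1\leq|\beta|\leq k+3,
$$
while $\tilde g$ and $\nabla\tilde g$ are uniformly bounded at these points. The other terms of \eqref{interior} and \eqref{bc} are fixed analytic functions, evaluated on a fixed compact subset of their domain. So (b) also holds, with a constant independent of $k$ and $y_0$. Theorem \ref{tangential} yields
$$
|\partial^\alpha\nabla\gamma(y_0')|\leq C^{k+1}k!\,\rho_{k+3}^k,\qquad|\alpha|=k,\quad|y_0'|\leq r_0.
$$
By Lemma \ref{rho}, $\gamma$ is of class $\ast$ near $0$.
\end{proof}

\begin{remark}
The first part of the proof also gives a converse of the classical theorem for Schwartz distributions. Suppose that \eqref{means} holds for all harmonic functions of polynomial growth in $1/d$. Then $|\int_\Gamma U\,d\sigma|\leq C_p\sup_\Omega d^p|U|$ for each $p$ and all $U$ harmonic near $\overline\Omega$. As above, the hypothesis of Lemma \ref{smooth} follows, and so $\Gamma$ is of class $C^\infty$.
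\end{remark}

\section{Characterization of the admissible domains and weight sequences}\label{sec:main}

In this section $M_p$ is an arbitrary weight sequence and $\Omega$ is an arbitrary bounded Lipschitz domain. We first show that derivation closedness is necessary. The results of the previous sections presuppose this property, so we cannot use any regularity of $\Gamma$ here. Instead, we place many harmonic peaks along the boundary and show that one of them acts weakly on all test functions. The argument uses random signs in the manner of the Salem-Zygmund inequality (cf. \cite{Kahane}).

\begin{proposition}\label{derivation}
If $\cB^{\ast}(\Omega)=\cH^{\ast}(\Omega)$, then $\underline{M}_p$ satisfies $(M.2)'$.
\end{proposition}

\begin{proof}
Suppose that $\cH^{\ast}(\Omega)\subseteq\cB^{\ast}(\Omega)$ and that $(M.2)'$ fails for $\underline{M}_p$. We construct an element of $\cB^{\ast}(\Omega)\setminus\cH^{\ast}(\Omega)$.

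\emph{Step 1: seminorms.} Let $V_j=\{x\in\R^n:d(x)<1/j\}$. The bilinear forms $\langle U_t,\varphi\rangle$, $0<t\leq t_0$, are pointwise bounded on $\cH^{\ast}(\Omega)\times\cE^{\ast}(V_{j+1})$. The Banach-Steinhaus theorem for bilinear forms on the product of a Fr\'{e}chet space and a Banach space gives
\begin{equation}\label{bilinear}
|\langle U_t,\varphi\rangle|\leq C_j\|U\|_{\ell_j}\|\varphi\|_{V_{j+1},h_j},\quad0<t\leq t_0,
\end{equation}
for all such $U$ and $\varphi$ with finite norms on the right. In the Roumieu case we prescribe $h_j=1/j$ and obtain $\ell_j$; in the Beurling case we prescribe $\ell_j=1$ and obtain $h_j$. Define
$$
[U]_j=\sup\big\{|\langle U_t,\varphi\rangle|:\ 0<t\leq t_0,\ \varphi\in\cE^{\ast}(V_j),\ \|\varphi\|_{V_j,2h_j}\leq1\big\}.
$$
Every $\varphi$ of class $\ast$ near $\Gamma$ satisfies $\|\varphi\|_{V_j,2h_j}<\infty$ for some $j$.

\emph{Step 2: the peaks.} The quotients $\tau_p=M^{\ast}_{p+1}/M_p^{\ast}$ are non-decreasing, and $(\log\tau_p)/p\to\infty$ along some sequence of indices $p$. In particular, $M^{\ast}$ is finite. We let $p\to\infty$ along this sequence, and set
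$$
\delta=\tau_p^{-1/2},\qquad\lambda=\log(1/\delta).
$$
Then $p=o(\lambda)$, so $C^p=\delta^{o(1)}$ for each fixed $C>0$. For $t\leq\delta^{-2}$, the supremum $\sup_qt^q/M_q^{\ast}$ is attained at an index not exceeding $p$. Let $q\leq p$ be such an index for $t=1/\delta$. Note that $q\to\infty$, since $e^{M^{\ast}}$ grows faster than any power. For each fixed $h\geq1$ and large $p$,
\begin{equation}\label{slow}
e^{M^{\ast}(h/\delta)}\leq h^pe^{M^{\ast}(1/\delta)}=\delta^{o(1)}\frac{\delta^{-q}}{M_q^{\ast}}.
\end{equation}

Choose $N=\lfloor c\delta^{-1/2}\rfloor$ points $\xi_i\in\Gamma$ at mutual distances at least $\delta^{1/2}$, and let $\xi_i^{\pm}=\xi_i\pm\delta v(\xi_i)$. Let $\zeta_i\in\mathbb{C}^n$ have orthonormal real and imaginary parts, with real part $v(\xi_i)/|v(\xi_i)|$. Put $k=q+3-n$ and
$$
Z^i(x)=\frac{\delta}{M_q^{\ast}}\,\frac{((x-\xi_i^-)\cdot\zeta_i)^k}{|x-\xi_i^-|^{2k+n-2}}.
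$$
As a Kelvin transform of a harmonic polynomial, $Z^i$ is harmonic for $x\neq\xi_i^-$. Moreover,
\begin{equation}\label{peak}
|Z^i(x)|\leq\frac{\delta}{M_q^{\ast}}|x-\xi_i^-|^{-q-1},
\end{equation}
with equality at $x=\xi_i^+$. Since $d(\xi_i^+)\geq c_0\delta$, \eqref{slow} shows that, for each fixed $h$,
\begin{equation}\label{large}
|Z^i(\xi_i^+)|\geq\delta^{o(1)}e^{M^{\ast}(h/d(\xi_i^+))}.
\end{equation}
For $x\in\Omega$ and any $h>0$, \eqref{peak} gives
\begin{equation}\label{small}
|Z^i(x)|\leq\frac{\delta}{|x-\xi_i^-|}\,h^{-q}e^{M^{\ast}(h/d(x))}.
\end{equation}
All the distances $|x-\xi_i^-|$ are at least $c_0\delta$, and all but one of them are at least $\delta^{1/2}/4$. So $\sum_i\delta/|x-\xi_i^-|\leq C$ and, for each fixed $h$,
\begin{equation}\label{sum}
\Big\|\sum_ia_iZ^i\Big\|_h\leq\delta^{o(1)}\quad\mbox{whenever }|a_i|\leq1.
\end{equation}

\emph{Step 3: dependence on $t$.} Let $|\varphi|\leq1$ on $\Gamma$ and $I(t)=\langle Z^i_t,\varphi\rangle$. By \eqref{transversal}, $|\xi+tv(\xi)-\xi_i^-|\geq c_0(t+\delta)$. By \eqref{peak}, $|Z^i|\leq e^{o(\lambda^2)}$ on the ball of radius $c_0(t+\delta)/2$ about $\xi+tv(\xi)$. The interior estimates for harmonic functions then give, for large $p$,
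\begin{equation}\label{analytic}
|I^{(l)}(t)|\leq e^{\lambda^2}l!\Big(\frac{C}{t+\delta}\Big)^l,\quad l\in\N,\ 0\leq t\leq t_0.
\end{equation}
Each $s\in[0,t_0]$ therefore lies in an interval $J\subset[0,t_0]$ of length $c(s+\delta)$ on which $I$ differs by at most $e^{-\lambda^2}$ from its Taylor polynomial $T$ of degree $D=\lceil2\lambda^2\rceil$. Expansion in Legendre polynomials yields Nikolskii's inequality $\sup_J|T|\leq(D+1)^2|J|^{-1}\int_J|T|$. It follows that
\begin{equation}\label{nikolskii}
\sup_{0\leq t\leq t_0}|I(t)|\leq C\lambda^4\int_0^{t_0}|I(t)|\frac{dt}{t+\delta}+\delta .
\end{equation}

\emph{Step 4: random signs.} We claim that, for each fixed $j$,
\begin{equation}\label{average}
\frac1N\sum_{i=1}^N[Z^i]_j\leq\delta^{1/4+o(1)}.
\end{equation}
The constants in this step may depend on $j$. Choose $\varphi_i\in\cE^{\ast}(V_j)$ with $\|\varphi_i\|_{V_j,2h_j}\leq1$ and $[Z^i]_j\leq\sup_t|\langle Z^i_t,\varphi_i\rangle|+\delta$. Extend $\varphi_i$ and its derivatives by zero outside $V_j$, and let $\psi_i=\varphi_i*\eta_\varepsilon$, where $\eta_\varepsilon$ is a standard mollifier and $\varepsilon=e^{-2\lambda^2}$. For large $p$ we have $\psi_i\in\cE^{\ast}(V_{j+1})$, $|\psi_i|\leq1$, and $|\psi_i-\varphi_i|\leq C\varepsilon$ on $\Gamma$. Put $I_i(t)=\langle Z_t^i,\psi_i\rangle$. By \eqref{analytic} with $l=0$,
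$$
[Z^i]_j\leq\sup_t|I_i(t)|+2\delta .
$$

On $V_{j+1}$, the function $(2h_j)^{|\alpha|}\partial^\alpha\psi_i/M_{|\alpha|}$ agrees with
$$
f_{i,\alpha}=\frac{(2h_j)^{|\alpha|}}{M_{|\alpha|}}(\partial^\alpha\varphi_i)*\eta_\varepsilon,
$$
which is bounded by $1$ and has Lipschitz constant at most $C/\varepsilon$, uniformly in $\alpha$. Let $r_1,\dots,r_N$ be independent symmetric random signs. Up to an error $C$, the supremum of $|\sum_ir_if_{i,\alpha}|$ over $V_{j+1}$ is its maximum over an $\varepsilon/N$-net, which has at most $C(N/\varepsilon)^n$ points. By Hoeffding's inequality and a union bound, its expectation is at most $C\sqrt{N\log(N/\varepsilon)}\leq C\lambda\sqrt N$. Consequently,
$$
\mathbb{E}\,\Big\|\sum_ir_i\psi_i\Big\|_{V_{j+1},h_j}\leq\sum_\alpha2^{-|\alpha|}\,\mathbb{E}\sup_{V_{j+1}}\Big|\sum_ir_if_{i,\alpha}\Big|\leq C\lambda\sqrt N.
$$
Fix $t$ and choose $|a_i|=1$ with $a_iI_i(t)=|I_i(t)|$. By \eqref{bilinear} and \eqref{sum},
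$$
\sum_i|I_i(t)|=\mathbb{E}\,\Big\langle\sum_ir_ia_iZ^i_t,\ \sum_ir_i\psi_i\Big\rangle\leq\delta^{o(1)}\sqrt N,
$$
uniformly in $t$. We integrate against $dt/(t+\delta)$, whose total mass is $O(\lambda)$, and use \eqref{nikolskii}. Since $N\asymp\delta^{-1/2}$, this proves \eqref{average}.

\emph{Step 5: the series.} Let $l\geq1$ and let $K\subset\Omega$ be compact. By \eqref{large}, \eqref{small}, and \eqref{average}, we can choose $p$ and $i$ so that $W^l=\delta^{-1/8}Z^i$ and $x_l=\xi_i^+$ satisfy
$$
\sum_{j\leq l}[W^l]_j\leq2^{-l},\qquad\sup_K|W^l|\leq2^{-l},\qquad|W^l(x_l)|\geq(l+1)e^{M^{\ast}(l/d(x_l))}.
$$
We do this inductively, with $K=\{x\in\Omega:d(x)\geq1/l\}\cup\{x_1,\dots,x_{l-1}\}$. Changing the sign of $W^l$ if necessary, we arrange that $|(W^1+\dots+W^l)(x_l)|\geq|W^l(x_l)|$. The function $U=\sum_lW^l$ is harmonic, and $|U(x_l)|\geq le^{M^{\ast}(l/d(x_l))}$. So $\|U\|_h=\infty$ for every $h$. On the other hand, if $\varphi$ is of class $\ast$ near $\Gamma$, the series $\sum_l\langle W^l_t,\varphi\rangle$ converges uniformly in $t$. Each term has a limit as $t\to0^+$, because $W^l$ is continuous on $\overline\Omega$. Hence $U\in\cB^{\ast}(\Omega)$.
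\end{proof}

We can now prove the main result of the article.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $M_p$ be a weight sequence, and let $\ast=\{M_p\}$ or $(M_p)$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\cB^{\ast}(\Omega)=\cH^{\ast}(\Omega)$. That is, a harmonic function on $\Omega$ has boundary values of class $\ast$ if and only if it satisfies \eqref{growth} for each $h>0$ (for some $h>0$).
\item[(ii)] $M_p$ satisfies $(M.2)'$, and $\cH^{\ast}(\Omega)\subseteq\cB^{\ast}(\Omega)$.
\item[(iii)] $\Gamma$ is of class $\ast$, and $M_p$ satisfies $(M.2)'$ and $(M.4)$.
\end{itemize}
If they hold, then $\bv:\cH^{\ast}(\Omega)\to{\cE^{\ast}}'(\Gamma)$ is a topological isomorphism whose inverse is the Poisson transform.
\end{theorem}

\begin{proof}
Under (iii), the sequence $\underline{M}_p$ is regular and defines the same spaces as $M_p$. So (i), (ii), and the last assertion follow from Theorem \ref{sufficiency}.

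Assume (i) or (ii). Then $\cH^{\ast}(\Omega)\subseteq\cB^{\ast}(\Omega)$, and $\underline{M}_p$ is regular, by Proposition \ref{derivation} or by \eqref{absorb}, respectively. Let $\dagger$ denote the class $\{\underline{M}_p\}$ (the class $(\underline{M}_p)$). Since $\cH^{\dagger}(\Omega)=\cH^{\ast}(\Omega)$, Theorem \ref{boundary} shows that $\Gamma$ is of class $\dagger$, and hence of class $\ast$. It remains to prove $(M.4)$, for then $M_p$ inherits $(M.2)'$ from $\underline{M}_p$.

Let $\varphi\in\cE^{\ast}(\R^n)$. By Theorem \ref{sufficiency} and the Banach-Steinhaus theorem,
$$
f\mapsto\lim_{t\to0^+}\langle P[f]_t,\varphi\rangle
$$
is a continuous functional on ${\cE^{\dagger}}'(\Gamma)$. By reflexivity it is given by an element of $\cE^{\dagger}(\Gamma)$. Evaluation at continuous $f$ identifies this element as $\varphi|_\Gamma$. We apply this to $\varphi(x)=\theta(x_1)$, in coordinates in which $0\in\Gamma$ and $\Gamma$ is a graph $x_n=\gamma(x')$ of class $\dagger$ near $0$. We conclude that, for every $\theta\in\cE^{\ast}(\R)$,
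\begin{equation}\label{jets}
\sup_{p}\frac{h^p|\theta^{(p)}(0)|}{\underline{M}_p}<\infty\quad\mbox{for some $h$ (for each $h$).}
\end{equation}

The rest is the standard comparison argument for Denjoy-Carleman classes. Put $\mu_j=M_{j+1}/M_j$ and $\theta_j(s)=M_j\mu_j^{-j}e^{i\mu_js}$. By $(M.1)$, $|\theta_j^{(p)}|\leq M_p$, with equality for $p=j$. In the Roumieu case, $\theta=\sum_j2^{-j}\theta_j$ belongs to $\cE^{\{M_p\}}(\R)$ and $|\theta^{(p)}(0)|\geq2^{-p}M_p$. So \eqref{jets} gives $(M.4)$. In the Beurling case, \eqref{jets} and the Banach-Steinhaus theorem provide $C,h>0$ such that $|\theta^{(p)}(0)|\leq C\underline{M}_p\|\theta\|_{\R,h}$ for all $p$ and all $\theta\in\cE^{(M_p)}(\R)$. Taking $\theta(s)=\theta_p(s/h)$, we obtain $M_p\leq Ch^p\underline{M}_p$, which is $(M.4)$.
\end{proof}

In particular, the validity of (i) does not depend on the choice of the transversal field. For the Gevrey sequences $M_p=p!^s$ with $s>1$, one has $M^{\ast}(t)\asymp t^{1/(s-1)}$ as $t\to\infty$. For $M_p=p!$, one has $\cH^{\{p!\}}(\Omega)=\cH(\Omega)$. Theorems \ref{boundary} and \ref{main} therefore give:

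\begin{corollary}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(a)] Let $s>1$. The harmonic functions on $\Omega$ with boundary values of class $\{p!^s\}$ (of class $(p!^s)$) are exactly those that are $O(\exp(h\,d(x)^{-1/(s-1)}))$ for each $h>0$ (for some $h>0$) if and only if $\Gamma$ is of class $\{p!^s\}$ (of class $(p!^s)$).
\item[(b)] Every harmonic function on $\Omega$ has boundary values in the sense of analytic functionals if and only if $\Gamma$ is real analytic. If $\Gamma$ is not analytic, there is a harmonic function $U$ whose integrals $\int_\Gamma U_t\,d\sigma$ are unbounded as $t\to0^+$.
\end{itemize}
\end{corollary}

\begin{remark}
For the unit ball, Theorem \ref{main} shows that $(M.2)$ may be replaced by $(M.2)'$ in \cite[Thms. 5.3 and 5.5]{VV}, and that $(M.2)'$ and $(M.4)$ cannot be relaxed. The sequence $M_p=p!e^{p^2}$ satisfies both conditions but not $(M.2)$.
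\end{remark}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~B.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Caffarelli} L.~A.~Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. I. Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

\bibitem{CS} D.~Chakrabarti, R.~Shafikov, \emph{Distributional boundary values: some new perspectives}, arXiv:1511.01374.

\bibitem{CMM} R.~R.~Coifman, A.~McIntosh, Y.~Meyer, \emph{L'int\'{e}grale de Cauchy d\'{e}finit un op\'{e}rateur born\'{e} sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.

\bibitem{Dahlberg77} B.~E.~J.~Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{Dahlberg79} B.~E.~J.~Dahlberg, \emph{On the Poisson integral for Lipschitz and $C^1$-domains}, Studia Math. \textbf{66} (1979), 13--24.

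\bibitem{DK} A.~Debrouwere, T.~Kalmes, \emph{Boundary values of zero solutions of hypoelliptic differential operators in ultradistribution spaces}, Math. Ann., doi:10.1007/s00208-022-02411-x; arXiv:2010.11111.

\bibitem{DV} A.~Debrouwere, J.~Vindas, \emph{Quasianalytic functionals and ultradistributions as boundary values of harmonic functions}, Publ. Res. Inst. Math. Sci. \textbf{59} (2023), 657--686.

\bibitem{DR} J.~Domingo-Pasarin, X.~Ros-Oton, \emph{Regularity of Lipschitz free boundaries for weak solutions of Alt-Caffarelli type problems}, arXiv:2601.20493.

\bibitem{Dynkin} E.~M.~Dyn'kin, \emph{Pseudoanalytic extension of smooth functions. The uniform scale}, Amer. Math. Soc. Transl. (2) \textbf{115} (1980), 33--58.

\bibitem{EK} R.~Estrada, R.~P.~Kanwal, \emph{Distributional boundary values of harmonic and analytic functions}, J. Math. Anal. Appl. \textbf{89} (1982), 262--289.

\bibitem{Friedman} A.~Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. \textbf{7} (1958), 43--59.

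\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer-Verlag, Berlin, 1983.

\bibitem{HMT} S.~Hofmann, M.~Mitrea, M.~Taylor, \emph{Geometric and transformational properties of Lipschitz domains, Semmes-Kenig-Toro domains, and other classes of finite perimeter domains}, J. Geom. Anal. \textbf{17} (2007), 593--647.

\bibitem{Jerison} D.~Jerison, \emph{Regularity of the Poisson kernel and free boundary problems}, Colloq. Math. \textbf{60/61} (1990), 547--568.

\bibitem{Kahane} J.-P.~Kahane, \emph{Some random series of functions}, second edition, Cambridge University Press, Cambridge, 1985.

\bibitem{KN} D.~Kinderlehrer, L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{KRS} H.~Koch, A.~R\"{u}land, W.~Shi, \emph{Higher regularity for the fractional thin obstacle problem}, arXiv:1605.06662.

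\bibitem{Komatsu} H.~Komatsu, \emph{Ultradistributions I: Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{Komatsu1991} H.~Komatsu, \emph{Microlocal analysis in Gevrey classes and in complex domains}, in: Microlocal analysis and applications, pp. 161--236, Lecture Notes in Math., 1495, Springer, Berlin, 1991.

\bibitem{Lieberman} G.~M.~Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, Hackensack, NJ, 2013.

\bibitem{LM} J.-L.~Lions, E.~Magenes, \emph{Non-homogeneous boundary value problems and applications. Vol. III}, Springer-Verlag, New York-Heidelberg, 1973.

\bibitem{RS} A.~Rainer, G.~Schindl, \emph{Equivalence of stability properties for ultradifferentiable function classes}, Rev. R. Acad. Cienc. Exactas F\'{i}s. Nat. Ser. A Mat. \textbf{110} (2016), 17--32.

\bibitem{Stein} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, NJ, 1970.

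\bibitem{Straube} E.~J.~Straube, \emph{Harmonic and analytic functions admitting a distribution boundary value}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{11} (1984), 559--591.

\bibitem{Verchota} G.~Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

\bibitem{VV} \DJ.~Vu\v{c}kovi\'{c}, J.~Vindas, \emph{Ultradistributional boundary values of harmonic functions on the sphere}, J. Math. Anal. Appl. \textbf{457} (2018), 533--550; arXiv:1610.09879.

\end{thebibliography}
\end{document}
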